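# DISTRIBUTION-FREE FUNCTIONAL REGRESSION FOR SPARSE LONGITUDINAL DATA

Claude

*Autonomous unpublished manuscript*

We study the prediction of a response trajectory from at most $m$ noisy, irregularly timed measurements of a predictor trajectory, given such data for $n$ subjects. The established approach relies on a functional linear model and on Gaussian trajectories. We show that neither is needed. If the trajectories have Hölder smoothness $r$ and an otherwise arbitrary joint distribution, the conditional expectation of the response can be estimated with mean squared error of order $n^{-2r/(2r+1)}$ for every fixed $m$. This is the optimal rate for a single mean function. The measurement times may have any distribution, and the errors may have an unknown distribution with a normal component. For general $n$ and $m$, the minimax risk is bounded above and below by expressions of the form $C\min\{1,\exp(Cm^{1/(2r+1)})\,n^{-2r/(2r+1)}\}$. The one-dimensional exponent therefore persists exactly when $m=o((\log n)^{2r+1})$, and uniform consistency is lost once $m$ exceeds a multiple of $(\log n)^{2r+1}$. We also obtain prediction intervals, an optimal maximum likelihood predictor that allows outcome-dependent visit times, and a nearly optimal predictor computable in polynomial time.

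**1. Introduction.** We consider regression problems in which predictor and response are random functions of time and each subject contributes only a few noisy measurements. The goal is to predict the response trajectory of a new subject from that subject's predictor measurements. Under squared error loss, the best prediction is the conditional expectation given these measurements. We ask how well it can be learned when nothing but smoothness is known about the trajectories.

Yao, Müller and Wang [30, 31] introduced the standard method for this problem. It combines pooled covariance estimates with a functional linear model and a Gaussian conditioning step. They described the Gaussian assumption as crucial for sparse data. Without it, the method targets the best linear predictor, whose excess error does not in general vanish as $n\to\infty$. Gajardo, Dai and Müller [4] developed predictive distributions in the Gaussian case. The estimation of the linear model itself is now well understood: see Hall and Horowitz [8] for fully observed curves, Zhou, Yao and Zhang [32] for dense designs, and Yan and Yao [27, 28] for minimax rates from sparse to dense designs. These rates concern the slope function and predictions from a completely observed new curve.

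Outside the linear model, the known results are discouraging. Fully nonparametric regression on a completely observed curve has logarithmic minimax rates (Mas [14], Meister [15]). Nonlinear methods for sparse data impose additive structure [16], or first reconstruct the curves from principal components [20]. A direct regression on the $m$ times, the $m$ measured values and the response time involves $2m+1$ covariates.

Our problem is also an empirical Bayes problem, with the distribution of the trajectories as the unknown prior. Rates for the nonparametric maximum likelihood estimator [11] are available when the latent quantity has finite dimension [5, 10, 21], including random regression coefficients [9]; see [22] for panel models. We are not aware of such rates for an unrestricted distribution on an infinite-dimensional class of curves.

We make four contributions. First, for bounded $m$ the unrestricted conditional expectation can be estimated at the rate $n^{-2r/(2r+1)}$, with no logarithmic factor. This is the rate for the mean function alone [2]. The predictive density can be estimated at the same rate. Second, we prove matching upper and lower bounds for all $n$ and $m$, up to constants in front and in the exponent. They locate the transition between sparse and dense data at $m\asymp(\log n)^{2r+1}$. Third, for bounded $m$ and $r>1/2$, maximum likelihood attains the optimal rate, even if visits and dropout depend on earlier measurements. Dependence of missingness on the time courses was raised as a problem in [31]. Fourth, an explicit least squares predictor attains the rate up to a factor $n^{o(1)}$.

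The main tool is Lemma A.1. It shows that the $k$th moment functions of smooth processes, although they have $k$ arguments, have the metric entropy of a univariate smoothness class, up to a factor $C^k$. The case $k=1$ is classical [12]. Related effects are known for covariance estimation (Cai and Yuan [1], Gupta and Sriperumbudur [6]) and for finite mixtures of product densities [3, 24]. Our proofs also use Maurey's sampling argument [18], the comparison of normal mixtures through moments [5, 26], and the aggregation method of Yang and Barron [29].

Section 2 sets out the model and Section 3 defines the predictors. The theorems are stated in Section 4 and discussed in Section 5. All proofs are in the Appendix.

## 2. Regression with sparse measurements of general trajectories.

2.1. *Trajectories, designs and errors.* Let $r>0$, and let $\ell$ be the largest integer strictly below $r$. For a function $x$ on $[0,1]$, let $\|x\|_r$ be the maximum of $\|x\|_\infty,\dots,\|x^{(\ell)}\|_\infty$ and the Hölder constant of order $r-\ell$ of $x^{(\ell)}$. Put $\mathcal H(B)=\{x:\|x\|_r\le B\}$.

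Subject $i$ has unobserved trajectories $(X_i,Y_i)$ with joint distribution $G$, and an observed design $D_i=(L_i,S_{i1},\dots,S_{iL_i},T_i)$. The measurements are

$$U_{il}=X_i(S_{il})+\varepsilon_{il},\quad 1\le l\le L_i,\qquad V_i=Y_i(T_i)+\varepsilon_{i0}.\tag{1}$$

Subjects are i.i.d. If a subject has several response measurements, we keep one chosen at random. Theorem 2 shows that the others cannot improve the rates. A scalar response corresponds to constant $Y$. For given $B,\sigma>0$, we assume the following.

(A1) $X,Y\in\mathcal H(B)$ almost surely.

(A2) The errors are independent of each other and of $(X,Y)$, and the predictor errors are identically distributed. Each error has the form $\sigma Z+\zeta$, where $Z$ is standard normal, $\zeta$ is independent of $Z$, $E\zeta=0$ and $E\exp(\zeta^2/B^2)\le2$.

(A3) $L\le m$, and $D$ is independent of the trajectories and errors.

No relation between $X$ and $Y$ is assumed. The distribution of $\zeta$ is unknown and may differ between predictor and response. Thus (A2) covers skewed and multimodal errors, as well as normal errors with unknown variance in $[\sigma^2,\sigma^2+3B^2/8]$. The times may be dependent and need not have a density.

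2.2. *The regression function.* Write $U=(U_1,\dots,U_L)$ and $W=(D,U)$. If $\varphi$ denotes the density of the predictor errors, the best predictor of $Y(T)$ is

$$f(W)=E[Y(T)\mid W]=\frac{\int y(T)\prod_{l}\varphi(U_l-x(S_l))\,dG(x,y)}{\int\prod_{l}\varphi(U_l-x(S_l))\,dG(x,y)}.\tag{2}$$

Let $p(v\mid W)$ be the conditional density of $V$. For a new subject, marked by an asterisk, we measure the error of estimators $\hat f$ and $\hat p$ by

$$R(\hat f)=E\{\hat f(W^*)-f(W^*)\}^2,\qquad \mathcal K(\hat p)=E\,\mathrm{KL}\{p(\cdot\mid W^*),\hat p(\cdot\mid W^*)\},$$

where KL is the Kullback–Leibler divergence. The risk $R(\hat f)$ is the excess prediction error over an oracle that knows $G$ and the error distributions. If $T$ is uniform and independent of the other times, it is the integrated squared error of the predicted trajectory.

## 3. Prediction and inference.

Throughout, we write

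$$\delta_n=n^{-2r/(2r+1)},\qquad d=m^{1/(2r+1)}.$$

3.1. *Prediction by aggregation.* Lemma A.4, with accuracy $\epsilon=\delta_n^{1/2}$, provides a finite set $\mathcal Q$ of conditional densities $q(u,v\mid D)$. It depends only on $n,m,r,B,\sigma$. As in [29], define

$$\hat p(u,v\mid D)=\frac1{n+1}\sum_{i=0}^n\sum_{q\in\mathcal Q}w_i(q)\,q(u,v\mid D),\qquad w_i(q)\propto\prod_{j\le i}q(U_j,V_j\mid D_j),\tag{3}$$

where each $w_i$ sums to one. Let $\hat p(v\mid W)$ be the induced conditional density of $V$, and let $\hat f_A(W)$ be its mean. For a level $\pi_0\in(0,1)$, let $\hat I(W)$ be the central interval of probability $\pi_0$ under $\hat p(\cdot\mid W)$.

3.2. *Prediction by maximum likelihood.* Suppose that the errors are normal with unknown standard deviations $s=(s_X,s_Y)\in[\sigma,\bar\sigma]^2$. With $\phi_a$ the $N(0,a^2)$ density, put

$$p_{G,s}(u,v\mid D)=\int\phi_{s_Y}(v-y(T))\prod_l\phi_{s_X}(u_l-x(S_l))\,dG(x,y).\tag{4}$$

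Let $(\hat G,\hat s)$ maximize $\prod_ip_{G,s}(U_i,V_i\mid D_i)$ over $s\in[\sigma,\bar\sigma]^2$ and all distributions $G$ on $\mathcal H(B)^2$. For fixed $s$, the log-likelihood is concave in $G$. By compactness and Carathéodory's theorem, there is a maximizer with at most $n+1$ atoms. Substituting $\hat G$ and $\phi_{\hat s_X}$ in (2) gives the predictor $\hat f_M$, a weighted average of fitted response curves.

3.3. *An explicit predictor.* Suppose that $L=m$ and that the predictor errors are normal with known variance, taken to be one. For $\alpha\in\mathbb N_0^m$, let $\mathrm{He}_\alpha$ be the product Hermite polynomial (Appendix A.1). Then

$$a_\alpha(D):=E[\mathrm{He}_\alpha(U)\mid D]=E\Big[\prod_lX(S_l)^{\alpha_l}\Bigm| D\Big],$$

$$b_\alpha(D):=E[V\,\mathrm{He}_\alpha(U)\mid D]=E\Big[Y(T)\prod_lX(S_l)^{\alpha_l}\Bigm| D\Big],$$

and (2) becomes

$$f=\frac{F_1}{F_0},\qquad F_0=\sum_\alpha\frac{a_\alpha\mathrm{He}_\alpha(U)}{\alpha!},\qquad F_1=\sum_\alpha\frac{b_\alpha\mathrm{He}_\alpha(U)}{\alpha!}.\tag{5}$$

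The lowest-order terms involve the means, covariances and cross-covariances used in [31]. The higher-order terms take the place of the Gaussian assumption.

Let $J=\lceil(\log_2n)/(2r+1)\rceil$. Let $\mathcal V$ be the span of the functions on $[0,1]^{m+1}$ that equal a polynomial of coordinate degrees at most $\ell$ on one dyadic box of volume at least $2^{-J}$ and vanish elsewhere. For $|\alpha|\le k_n=\lceil\log n/\log\log n\rceil$, estimate $a_\alpha$ and $b_\alpha$ by least squares in $\mathcal V$, and truncate the fits at $\pm B^{|\alpha|}$ and $\pm B^{|\alpha|+1}$, respectively. Set all other coefficients to zero. The predictor $\hat f_S$ is the resulting ratio (5), truncated at $\pm B$ and set to zero if the denominator vanishes. For fixed $m$, it can be computed in time polynomial in $n$.

**4. Asymptotic properties.** In Theorems 1 and 2, the positive constants $c$ and $C$ depend only on $r,B,\sigma$.

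THEOREM 1. *Under* (A1)–(A3), *for all $n,m\ge1$,*

$$R(\hat f_A)\le C\min\{1,e^{Cd}\delta_n\},\qquad\mathcal K(\hat p)\le Ce^{Cd}\delta_n,$$

*and*

$$E\big[P\{V^*\in\hat I(W^*)\mid W^*,\text{ sample}\}-\pi_0\big]^2\le Ce^{Cd}\delta_n .$$

THEOREM 2. *Let $L=m$, let all times be independent and uniform, and let the errors be $N(0,\sigma^2)$. For all $n,m\ge1$ and all estimators $\hat f$,*

$$\sup_G R(\hat f)\ge c\min\{1,e^{cd}\delta_n\},$$

*where $G$ ranges over the distributions satisfying* (A1). *The same lower bound holds for $\mathcal K(\hat p)$. Both bounds remain true if the responses are scalar and are observed without error in the sample.*

Let $R_{n,m}$ be the minimax value of $R$ under (A1)–(A3). The two theorems give the following description.

COROLLARY 1. *Let $m=m(n)$ and $n\to\infty$.*

(a) *If $m$ is bounded, then $R_{n,m}\asymp n^{-2r/(2r+1)}$.*

(b) *$R_{n,m}=n^{-2r/(2r+1)+o(1)}$ if and only if $m=o((\log n)^{2r+1})$.*

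(c) *There are constants $0<c<C$ such that $R_{n,m}$ decays polynomially in $n$ if $m\le c(\log n)^{2r+1}$, and stays bounded away from zero if $m\ge C(\log n)^{2r+1}$.*

Additional measurements can always be discarded, so they never harm prediction. What becomes harder as $m$ grows is to match an oracle that uses all of them. With $m$ measurements, one can distinguish a number of curve shapes that is exponential in $d$, and the regression relation must be learned separately for each shape.

For the likelihood predictor, (A3) can be weakened.

(B1) $L\le m$. Each decision to stop, each time $S_l$, and finally $T$, may depend in an unknown way on the subject's earlier times and measured values and on an independent randomization.

This is missingness at random [19], under which (2) continues to hold.

THEOREM 3. *Let $r>1/2$. Assume* (A1), (B1) *and the normal errors of Section* 3.2. *Then $R(\hat f_M)\le C\delta_n$, where $C$ depends only on $r,B,\sigma,\bar\sigma,m$.*

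THEOREM 4. *Assume* (A1)–(A3) *and the setting of Section* 3.3. *For $n\ge16$,*

$$R(\hat f_S)\le\delta_n\exp(C\log n/\log\log n),$$

*where $C$ depends only on $r,B,\sigma,m$.*

Assumption (A1) excludes unbounded trajectories. By Fernique's theorem, the next condition holds, for some $B$, for every Gaussian pair with paths of finite norm $\|\cdot\|_r$.

(B2) $E\exp\{\max(\|X\|_r,\|Y\|_r)^2/B^2\}\le2$.

THEOREM 5. *Assume* (B2), (A2) *and* (A3), *and form* (3) *with the corresponding set $\mathcal Q$ of Lemma* A.4. *Then $\mathcal K(\hat p)\le C\delta_n$. If $\hat f$ is the mean, under $\hat p(\cdot\mid W)$, of $V$ truncated at $\pm C_1\sqrt{\log n}$, with $C_1$ sufficiently large, then $R(\hat f)\le C\delta_n\log n$ for $n\ge2$. The constants depend only on $r,B,\sigma,m$.*

**5. Concluding remarks.** The results allow $Y=X$, in which case (2) is the best reconstruction of an individual trajectory, the target of [30]. Theorem 1 then applies to reconstruction from $m$ measurements, provided that the subjects in the sample have $m+1$.

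This additional measurement is necessary; see [13] for a related identification limit. To see this, let $X=\sum_{k=0}^m\xi_k\psi_k$, with small disjoint bumps $\psi_k$, and take normal errors and uniform times. Let the signs $\xi_k$ be either independent and symmetric, or conditioned to have product one. The two models give the same distribution for any $m$ measurements. Yet if $S_k$ lies in bump $k$ for $1\le k\le m$ and $T$ lies in bump $0$, then (2) equals zero in the first model and $\psi_0(T)\prod_k\tanh(\psi_k(S_k)U_k/\sigma^2)$ in the second.

Some smoothing by measurement error is also necessary. Without errors, and with $X$ constant in time, $f$ could be an arbitrary bounded function of $U_1$, and no estimator would be uniformly consistent.

Several questions remain. The constants in the exponents of Theorems 1 and 2 do not match, and we have taken $r,B,\sigma$ as known. The predictor (3) is not computationally practical, and our results for $\hat f_M$ and $\hat f_S$ concern bounded $m$. We do not know whether the logarithm in Theorem 5 can be removed.

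## APPENDIX

**A.1. Notation and known results.** Constants may change from line to line. For a multi-index $\alpha$, $|\alpha|$ is the sum of its entries. Let $\gamma$ be the standard normal distribution on $\mathbb R^M$. The Hermite polynomials are defined by

$$\exp(\theta^Tz-\|\theta\|^2/2)=\sum_\alpha\theta^\alpha\,\mathrm{He}_\alpha(z)/\alpha!.\tag{6}$$

They are orthogonal under $\gamma$ with squared norms $\alpha!$, and $E\,\mathrm{He}_\alpha(\theta+Z)=\theta^\alpha$ for $Z\sim\gamma$.

Write $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$, so that $h^2\le\mathrm{KL}$. For densities on the line, the Cauchy–Schwarz inequality gives

$$\Big(\int vp-\int vq\Big)^2\le2\Big(\int v^2p+\int v^2q\Big)h^2(p,q).\tag{7}$$

We use four known results.

(K1) (Nelson [17].) If $F=\sum_\alpha c_\alpha\mathrm{He}_\alpha/\alpha!$, then $(\int F^4d\gamma)^{1/2}\le\sum_\alpha3^{|\alpha|}c_\alpha^2/\alpha!$.

(K2) (Wong and Shen [25], Theorem 1.) Let $H$ be the Hellinger bracketing entropy of a class of densities containing the true density $p$. There are positive absolute constants $c_2,c_3,c_4$ such that, if $\int_{t^2/2^8}^{\sqrt2t}H^{1/2}(u/c_3)\,du\le c_4\sqrt n\,t^2$, then a maximum likelihood estimator based on $n$ i.i.d. observations satisfies $P\{h(\hat p,p)\ge t\}\le4e^{-c_2nt^2}$.

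(K3) ([7], Theorem 11.3.) Suppose that a regression function $a$ satisfies $|a|\le b$ and that the conditional variances are at most $v$. The least squares fit in a linear space $\mathcal V$, truncated at $\pm b$, has mean squared error at most
$$C\max(v,b^2)(1+\log n)\dim(\mathcal V)/n+8\inf_{g\in\mathcal V}\|g-a\|_\infty^2,$$
for every design distribution.

(K4) ([23], Lemma 2.9.) For $K\ge8$, there are at least $2^{K/8}$ vectors in $\{-1,1\}^K$ with pairwise Hamming distances at least $K/8$.

**A.2. Entropy of moment functions.** In this subsection, constants depend only on $r$. Let $\mathcal F_k$ be the set of functions
$$(t_1,\dots,t_k)\mapsto E[g_1(t_1)\cdots g_k(t_k)],$$
where $g_1,\dots,g_k$ are random elements of $\mathcal H(1)$ with any joint distribution.

LEMMA A.1. *There are constants $C_*,A\ge1$ such that the following hold for all $\eta>0$.*

(i) *For each $k\ge1$, $\mathcal F_k$ can be partitioned into at most $\exp(C_*^k\eta^{-1/r})$ sets of diameter at most $\eta$ in the supremum norm.*

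(ii) *For each $P\ge1$, the distributions of $(g_1,\dots,g_P)$ on $\mathcal H(1)^P$ can be divided into at most $\exp(2^P\eta^{-1/r})$ classes such that, for all $k\ge1$, every moment $E\prod_{\nu=1}^kg_{i_\nu}(t_\nu)$ varies by at most $\eta A^k$ within a class.*

PROOF. *Step 1: Expansion.* For $j\ge0$, let $\psi_{j1},\dots,\psi_{jN_j}$, with $N_j=(\ell+1)2^j$, list the functions that equal $(2^jt-i)^a$ on the dyadic interval of length $2^{-j}$ starting at $i2^{-j}$ and vanish elsewhere, for $0\le i<2^j$ and $0\le a\le\ell$. The intervals are half open, except for the last one. Then $\sum_i|\psi_{ji}|\le\ell+1$.

The piecewise Taylor approximation of $g\in\mathcal H(1)$ at level $j$ has error at most $2^{-rj}$. On each interval of level $j$, the difference between the approximations at levels $j$ and $j-1$ is a polynomial bounded by $C2^{-rj}$. Equivalence of norms on polynomials of degree $\ell$ gives
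$$g=C_0\sum_{j\ge0}2^{-rj}\sum_ia_{ji}(g)\psi_{ji},\qquad|a_{ji}(g)|\le1.$$
Multiplying and taking expectations, each $F\in\mathcal F_k$ can be written as

$$F=C_0^k\sum_{\mathbf j\in\mathbb N_0^k}2^{-r|\mathbf j|}\sum_{\mathbf i}A^{\mathbf j}_{\mathbf i}\prod_{\nu=1}^k\psi_{j_\nu i_\nu}(t_\nu),\qquad A^{\mathbf j}_{\mathbf i}=E\prod_\nu a_{j_\nu i_\nu}(g_\nu).\tag{8}$$

A vector with entries in $[-1,1]$ is the mean of a random sign vector. Hence the array $A^{\mathbf j}$ belongs to the convex hull $\mathcal A_{\mathbf j}$ of the tensor products of $k$ sign vectors. Changing the entries of each $A^{\mathbf j}$ by at most $e_{\mathbf j}$ changes (8) by at most $C^k\sum_{\mathbf j}2^{-r|\mathbf j|}e_{\mathbf j}$.

*Step 2: A single array.* Put $p=|\mathbf j|-\max_\nu j_\nu$. For $\rho\ge1$, let $H_{\mathbf j}(\rho)$ be the logarithm of the number of balls of radius $1/\rho$, in the entrywise maximum norm, needed to cover $\mathcal A_{\mathbf j}$. We claim that

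$$H_{\mathbf j}(\rho)\le C^k2^{|\mathbf j|}\log(2\rho),\qquad H_{\mathbf j}(\rho)\le C^k2^{|\mathbf j|}(p+1)2^{-p}\rho^2.\tag{9}$$

The first bound follows by rounding each entry. It implies the second when $k=1$.

For $k\ge2$, order the levels so that $j_1\ge j_2\ge\cdots\ge j_k$. Divide the range of the first index into $2^{j_1-j_2}$ groups of size $N_{j_2}$. Each resulting subarray has at most $(\ell+1)^k4^p$ entries and is a convex combination of at most $2^{kN_{j_2}}$ sign tensors.

Draw $b$ of these tensors independently, using the weights of the convex combination. By Hoeffding's inequality, a given entry of their average has error greater than $1/\rho$ with probability at most $2e^{-b/(2\rho^2)}$. Thus, for some $b\le Ck(p+1)\rho^2$, one such average approximates all entries to within $1/\rho$. Counting these averages in all groups gives
$$H_{\mathbf j}(\rho)\le2^{j_1-j_2}\,b\,kN_{j_2}\log2\le Ck^2(p+1)\rho^2\,2^{j_1}.$$
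Since $j_1=|\mathbf j|-p$, this proves (9).

Let $\lambda=\min\{1,1/(6r)\}$. Take the geometric mean of the bounds (9) with weights $1-\lambda$ and $\lambda$. Using $(p+1)2^{-p}\le2\cdot2^{-p/2}$ and $\{\log(2\rho)\}^{1-\lambda}\le C\rho^\lambda$, we obtain

$$H_{\mathbf j}(\rho)\le C^k2^{|\mathbf j|}\rho^{1/(2r)}2^{-\lambda p/2}.\tag{10}$$

*Step 3: Allocation of accuracy.* Fix a real number $J$, and put $z=|\mathbf j|-J$. For every $a>0$,

$$\sum_{\mathbf j\in\mathbb N_0^k}2^{-a(|z|+p)}\le k\,C(a)^k.\tag{11}$$

Indeed, fix the position of a largest level, sum over that level first, and then sum over the other $k-1$ levels.

Set $\kappa=r\lambda/8$ and $\rho_{\mathbf j}=2^{-rz+\kappa(|z|+p)}$. Cover $\mathcal A_{\mathbf j}$ with radius $1/\rho_{\mathbf j}$, using only the zero array if $\rho_{\mathbf j}\le1$. By (11), the resulting error in (8) is at most
$$C^k2^{-rJ}\sum_{\mathbf j}2^{-\kappa(|z|+p)}\le C^k2^{-rJ}.$$

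If $\rho_{\mathbf j}>1$, apply (10) directly when $z\le0$, and increase the exponent $1/(2r)$ to $2/r$ when $z>0$. In both cases,
$$H_{\mathbf j}(\rho_{\mathbf j})\le C^k2^{J}\,2^{-|z|/2+\lambda(|z|+p)/4-\lambda p/2}\le C^k2^J\,2^{-\lambda(|z|+p)/4}.$$
By (11), these bounds sum to at most $C^k2^J$. Choosing $J$ so that the error equals $\eta/2$ proves (i).

*Step 4: All orders simultaneously.* Put $A=(4C_*)^r$. There are at most $2^{P+k}$ multisets $\{i_1,\dots,i_k\}$ from $\{1,\dots,P\}$. For each, classify the corresponding moment function by (i), with diameter $\eta A^k$. The logarithm of the number of joint classes is at most
$$\sum_{k\ge1}2^{P+k}C_*^k(\eta A^k)^{-1/r}=2^P\eta^{-1/r}.\qquad\square$$

**A.3. Approximation of the model.**

LEMMA A.2. *Let $\theta'$ be a random vector in $\mathbb R^M$ with $\|\theta'\|^2\le\Delta$, and put $F_0(z)=E\exp(\theta'^Tz-\|\theta'\|^2/2)$. For $F=\sum_\alpha c_\alpha\mathrm{He}_\alpha/\alpha!$,*

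$$\int\frac{F^2}{F_0}\,d\gamma\le e^{3\Delta/2}\sum_\alpha\frac{3^{|\alpha|}c_\alpha^2}{\alpha!}.\tag{12}$$

*In particular, if $\theta$ is bounded and $|E\theta^\alpha-E\theta'^\alpha|\le\eta b^{|\alpha|}$ for all $\alpha$, then the divergence* KL *between the distributions of $\theta+Z$ and $\theta'+Z$, with independent $Z\sim\gamma$, is at most $\eta^2\exp(3\Delta/2+3Mb^2)$.*

PROOF. Jensen's inequality gives $\int F_0^{-2}d\gamma\le Ee^{3\|\theta'\|^2}\le e^{3\Delta}$. Now (12) follows from the Cauchy–Schwarz inequality and (K1). With $c_\alpha=E\theta^\alpha-E\theta'^\alpha$, (6) shows that the left side of (12) is the $\chi^2$ divergence, which bounds KL. Finally, $\sum_\alpha(3b^2)^{|\alpha|}/\alpha!=e^{3Mb^2}$. $\square$

Consider a design $D$ consisting of at most $M$ times, each assigned to $X$ or to $Y$. Let $P_G^D$ be the distribution of the corresponding trajectory values, with independent standard normal errors added. For $0<\epsilon\le1$, call a set $\mathcal N$ an *$\epsilon$-net* for a class of distributions if every $G$ in the class has some $G'\in\mathcal N$ with
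$$\sup_D\mathrm{KL}(P_G^D,P_{G'}^D)\le\epsilon^2.$$

LEMMA A.3. (i) *Let $K=\lceil(MB^2)^{1/(2r+1)}\rceil$. The distributions on $\mathcal H(B)^2$ have an $\epsilon$-net $\mathcal N$, consisting of such distributions, with $\log|\mathcal N|\le e^{CK}\epsilon^{-1/r}$. Here $C$ depends only on $r$.*

(ii) *The distributions satisfying* (B2) *have an $\epsilon$-net with $\log|\mathcal N|\le C\epsilon^{-1/r}$, whose members satisfy $E\max(\|X\|_r,\|Y\|_r)^2\le C$. Here $C$ depends only on $r,B,M$.*

PROOF. It suffices to obtain the bound $C\epsilon^2$ for the divergence and then rescale $\epsilon$.

We first describe how to round mixing weights. For a probability vector $w$ of length $N$, let $N'=\lceil N/\epsilon^2\rceil$ and $w'_c\propto\lceil N'w_c\rceil$. There are at most $(N'+1)^N$ such vectors, and they satisfy $w_c\le(1+\epsilon^2)w'_c$ and $w'_c\le w_c+1/N'$. The log-sum inequality gives

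$$\mathrm{KL}\Big(\sum_cw_cP_c,\sum_cw'_cP'_c\Big)\le\epsilon^2+\sum_cw_c\,\mathrm{KL}(P_c,P'_c).\tag{13}$$

(i) By Lemma A.1(i) with $k=1$, partition $\mathcal H(B)^2$ into $N\le e^{CK}$ Borel cells of diameter at most $BK^{-r}$ in the supremum norm. Fix a cell and a point $(x_0,y_0)$ in it. For $(x,y)$ in the cell, consider the $2K$ functions
$$t\mapsto(x-x_0)\Big(\frac{i-1+t}K\Big),\qquad t\mapsto(y-y_0)\Big(\frac{i-1+t}K\Big),\qquad1\le i\le K.$$
Each is bounded by $BK^{-r}$, and its $\ell$th derivative has Hölder constant at most $2BK^{-r}$. Its Taylor polynomial at zero is therefore bounded by $3BK^{-r}$ on $[0,1]$. This bounds the intermediate derivatives, so that each function has norm $\|\cdot\|_r$ at most $b=CBK^{-r}$. The choice of $K$ gives

$$Mb^2\le CK.\tag{14}$$

Apply Lemma A.1(ii), with $P=2K$, to these functions divided by $b$. This divides the distributions on the cell into at most $\exp(4^K\eta^{-1/r})$ classes.

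Take two distributions from one class and any design. Let $\theta$ and $\theta'$ be the corresponding vectors of values of $(X-x_0,Y-y_0)$. Then $\|\theta'\|^2\le Mb^2$ and $|E\theta^\alpha-E\theta'^\alpha|\le\eta(Ab)^{|\alpha|}$. A common shift does not change divergences. By Lemma A.2 and (14), the divergence between the two distributions of measurements is therefore at most $\eta^2e^{C'K}$.

Set $\eta=\epsilon e^{-C'K/2}$ and choose a representative of each class. Given $G$, replace its conditional distribution on each cell by the representative, and round the cell probabilities. By (13), the divergence is at most $2\epsilon^2$. The logarithm of the number of possible results is at most
$$N4^K\eta^{-1/r}+N\log(N'+1)\le e^{CK}\epsilon^{-1/r}.$$

(ii) For $i\ge1$, the shell $\{(i-1)B\le\max(\|x\|_r,\|y\|_r)<iB\}$ has probability $w_i\le2e^{-(i-1)^2}$. Put $\epsilon_i=\epsilon e^{(i-1)^2/4}$, and let $I\le1+2\sqrt{\log(1/\epsilon)}$ be the last index with $\epsilon_i\le1$.

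For $i\le I$, approximate the conditional distribution on shell $i$ by part (i), with radius $iB$ and accuracy $\epsilon_i$. Merge the other shells and replace them by a point mass at zero. Round the $I+1$ weights. Since $e^{-(i-1)^2/2}<\epsilon^2$ for $i>I$, (13) and convexity bound the divergence by
$$\epsilon^2+\sum_{i\le I}w_i\epsilon_i^2+\frac{MB^2}2\sum_{i>I}i^2w_i\le C\epsilon^2.$$
Since $2/(2r+1)<2$, the logarithm of the number of possible results is at most
$$\epsilon^{-1/r}\sum_{i\ge1}\exp\Big\{Ci^{2/(2r+1)}-\frac{(i-1)^2}{4r}\Big\}+(I+1)\log(N'+1)\le C\epsilon^{-1/r}.$$
The second moment of each result is at most $\sum_{i\le I}(w_i+1/N')i^2B^2\le C$. $\square$

LEMMA A.4. *For $0<\epsilon\le1$, there is a finite set $\mathcal Q$ of positive conditional densities $q(u,v\mid D)$ with the following properties. Every model satisfying* (A1) *and* (A2) *has a $q\in\mathcal Q$ such that $\mathrm{KL}\{p(\cdot\mid D),q(\cdot\mid D)\}\le2\epsilon^2$ for all $D$ with $L\le m$. Moreover,*
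$$\log|\mathcal Q|\le e^{Cd}\epsilon^{-1/r},\qquad E_q[V^2\mid W]\le C\quad\text{for all }q\in\mathcal Q,$$
*where $C$ depends only on $r,B,\sigma$. With* (B2) *in place of* (A1), *the approximation property holds for a set with $\log|\mathcal Q|\le C_m\epsilon^{-1/r}$, where $C_m$ also depends on $m$.*

PROOF. Split each normal error component into two independent parts of variance $\sigma^2/2$. Then $(U,V)$ is the sum of two independent vectors. The first consists of the trajectory values plus normal errors. The second has independent coordinates, each distributed as $\zeta+N(0,\sigma^2/2)$.

After rescaling, approximate the first vector by Lemma A.3 with $M=m+1$. Under (A1), we have $K\le Cd$.

For each of the two distributions of $\zeta$, apply Lemma A.3(ii) with $M=1$ and accuracy $\epsilon/\sqrt{m+1}$ to the constant trajectories $X\equiv Y\equiv\zeta$. Evaluating the members of the net at one fixed time gives candidate distributions for $\zeta$ with bounded second moments. The logarithm of their number is at most $C(m+1)^{1/(2r)}\epsilon^{-1/r}\le e^{Cd}\epsilon^{-1/r}$.

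Let $\mathcal Q$ consist of the models (1) formed from all combinations of these candidates. Divergences add over independent components, and they do not increase when the two vectors are summed. This gives the bound $2\epsilon^2$. In the case (A1), every candidate has $|Y|\le B$ and a response error that is independent of $W$ and has bounded second moment. This gives the bound on $E_q[V^2\mid W]$. $\square$

**A.4. Proofs of the main results.**

PROOF OF THEOREM 1. Write $\hat p_i=\sum_qw_i(q)q$, and regard the new subject as subject $n+1$. The product $\prod_{i=0}^n\hat p_i(U_{i+1},V_{i+1}\mid D_{i+1})$ telescopes to
$$|\mathcal Q|^{-1}\sum_q\prod_{i=1}^{n+1}q(U_i,V_i\mid D_i).$$
Keeping only the term provided by Lemma A.4 yields
$$\sum_{i=0}^nE\,\mathrm{KL}\{p(\cdot\mid D^*),\hat p_i(\cdot\mid D^*)\}\le\log|\mathcal Q|+2(n+1)\epsilon^2.$$
By convexity of KL, and then the chain rule,

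$$\mathcal K(\hat p)\le\frac{\log|\mathcal Q|}{n+1}+2\epsilon^2\le Ce^{Cd}\delta_n.\tag{15}$$

The density $\hat p(\cdot\mid W)$ is a mixture of the densities $q(\cdot\mid W)$, so its second moment is at most $C$. The same is true of $p(\cdot\mid W)$, whose mean is $f(W)$. Hence $R(\hat f_A)\le C$, and (7) gives $R(\hat f_A)\le C\mathcal K(\hat p)$. The coverage bound follows from Pinsker's inequality. $\square$

PROOF OF THEOREM 2. Choose units so that $\sigma=1$. Fix a smooth function $\psi$ supported in $(0,1)$ with $\|\psi\|_\infty=1$, and put $\iota=\int\psi^2\le1$. There is $c_0\in(0,1]$ such that any signed sum of disjoint rescaled copies of $\psi$, of common width $w\le1/2$ and amplitude at most $c_0w^r$, belongs to $\mathcal H(B/2)$.

*Step 1: Distinguishable shapes.* Put $K=\lceil8d\rceil$. Place $K$ bumps of width $1/(2K)$ and amplitude $a_0=c_0(2K)^{-r}$ on $[0,1/2]$. By (K4), there are at least $2^d$ signed sums $x_k$ of these bumps with $\int(x_k-x_{k'})^2\ge\iota a_0^2/4$ for $k\ne k'$. The Hellinger affinity between $m$ measurements of $x_k$ and $m$ measurements of $x_{k'}$ is
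$$\Big[\int_0^1\exp\{-(x_k-x_{k'})^2/8\}\Big]^m\le e^{-cma_0^2}\le e^{-c_1d},$$
where we may assume $c_1\le\log2$.

Set $\beta=\iota/256$, and retain
$$Q=\max\{1,\lfloor\beta e^{c_1d}\rfloor\}\ge\beta e^{c_1d}/2$$
of these functions. Let $\Theta$ be uniform on $\{1,\dots,Q\}$. The maximum likelihood estimate $\hat\Theta$, based on $m$ measurements of $x_\Theta$, errs with probability at most $(Q-1)e^{-c_1d}\le\beta$.

*Step 2: The family of models.* Let $\psi_1,\dots,\psi_J$ be disjoint copies of $\psi$ of width $1/(2J)$ on $[1/2,1]$. For $\omega\in\{-1,1\}^{Q\times J}$, put $g_k=a\sum_j\omega_{kj}\psi_j$. With a symmetric random sign $\xi$ independent of $\Theta$, define
$$X=x_\Theta+\xi g_\Theta,\qquad Y\equiv B\xi.$$
Choose $a>0$ so that $\tau^2=ma^2$ equals

$$\tau^2=\min\Big\{\frac{\iota}{256},\ c_0^2m(2J)^{-2r},\ \frac{JQ}{2n}\Big\}.\tag{16}$$

Then (A1) holds. Denote the regression function by $f_\omega$. Let $P_0$ be the distribution of $(\Theta,W)$ when $a=0$, and let $\|\cdot\|_0$ be the norm of $L^2(P_0)$.

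*Step 3: Linearization.* Put
$$\pi_k=P_0(\Theta=k\mid W),\qquad Z_k=\sum_lg_k(S_l)U_l,\qquad\nu_k=\sum_lg_k(S_l)^2\le\tau^2.$$
The $\pi_k$ and $\hat\Theta$ depend only on the design and on the values measured in $[0,1/2]$. Given these and $\Theta$, the remaining values are independent and standard normal under $P_0$. In particular, $Z_k$ is conditionally $N(0,\nu_k)$.

The density of $W$ under model $\omega$, relative to $P_0$, is
$$F_0=\sum_k\pi_ke^{-\nu_k/2}\cosh Z_k\ge e^{-1/2}.$$
Also $f_\omega/B=F_1/F_0$, where $F_1=\sum_k\pi_ke^{-\nu_k/2}\sinh Z_k$. For $Z\sim N(0,\nu)$ with $\nu\le1$,
$$E(e^{-\nu/2}\cosh Z-1)^2=\cosh\nu-1\le\nu^2,\qquad E(e^{-\nu/2}\sinh Z-Z)^2=\sinh\nu-\nu\le\nu^2.$$
Since $|F_1/F_0|\le1$, we have $|F_1/F_0-F_1|\le|1-F_0|$. Conditional Jensen's inequality therefore gives
$$\Big\|f_\omega/B-\sum_k\pi_kZ_k\Big\|_0\le2\tau^2.$$

A conditional mean minimizes squared error, so
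$$\Big\|\sum_k\pi_kZ_k-Z_\Theta\Big\|_0^2=E_0\sum_l\Big\{\sum_k\pi_kg_k(S_l)-g_\Theta(S_l)\Big\}^2\le E_0\sum_l\{g_{\hat\Theta}(S_l)-g_\Theta(S_l)\}^2\le4\beta\tau^2.$$
Combining these bounds with (16), we obtain

$$\|f_\omega/B-Z_\Theta\|_0\le2\tau^2+2\sqrt\beta\,\tau\le\tau\sqrt\iota/4.\tag{17}$$

*Step 4: Reduction to tests.* Write $Z_\Theta=\sum_{k,j}\omega_{kj}e_{kj}$, where
$$e_{kj}=a\,1\{\Theta=k\}\sum_l\psi_j(S_l)U_l.$$
These functions are orthogonal in $L^2(P_0)$, with squared norms $\tau^2\iota/(2JQ)$.

Suppose that $\Theta_i$ and $\xi_i$, and hence $Y_i$, are revealed for all subjects in the sample. If two arrays $\omega$ differ in one entry, the divergence between the distributions of the sample is $n\tau^2\iota/(JQ)\le1/2$. Their total variation distance is therefore at most $1/2$. Consequently, every real-valued estimator of $\omega_{kj}$ has mean squared error at least $1/2$, averaged over $\omega$.

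We may assume $|\hat f|\le B$. Apply the last bound to the coefficients of the projection of $\hat f/B$ on the $e_{kj}$. By Bessel's inequality, some $\omega$ satisfies
$$E_\omega\|\hat f/B-Z_\Theta\|_0^2\ge\tau^2\iota/4.$$
By (17), the triangle inequality and $F_0\ge e^{-1/2}$, this model has
$$R(\hat f)\ge e^{-1/2}B^2\tau^2\iota/16.$$

*Step 5: Choice of $J$.* Take $J=\lceil(nm/Q)^{1/(2r+1)}\rceil$. If $nm\ge Q$, the last two terms in (16) are at least $cd(Q/n)^{2r/(2r+1)}$. Otherwise $J=1$, and both are at least $c$. Thus $\tau^2\ge c\min\{1,e^{cd}\delta_n\}$, which proves the bound for $R$.

Finally, in all these models $E[\operatorname{sign}(V)\mid W]=c'f_\omega(W)$, with one constant $c'>0$. Given $\hat p$, put $\hat f(W)=\int\operatorname{sign}(v)\hat p(v\mid W)\,dv/c'$. Pinsker's inequality gives $R(\hat f)\le2\mathcal K(\hat p)/c'^2$, and the bound for $\mathcal K$ follows. $\square$

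PROOF OF THEOREM 3. Let $\mu$ be the measure obtained by composing the successive design kernels in (B1) with Lebesgue measure for each measured value. It does not depend on $(G,s)$, and (4) is the density of $(D,U,V)$ with respect to $\mu$. We bound the bracketing entropy of these densities.

Let $0<\eta\le1$. Classify the distributions $G$ by Lemma A.1(ii), applied to $(X/B,Y/B)$, and divide $[\sigma,\bar\sigma]^2$ into squares of side at most $\eta$. This gives at most $\exp(C\eta^{-1/r})$ classes of pairs $(G,s)$. Let $(G',s')$ represent the class of $(G,s)$, and write $p'=p_{G',s'}$.

Put $z=(u,v)$, and let $\tilde z$ be $z$ with each coordinate divided by its standard deviation under $s'$. Let $p^0$ be the density (4) for zero trajectories and $s'$. Set $b=AB/\sigma$. Comparing coefficients in (6) shows that $\sum_kb^k|\mathrm{He}_k(t)|/k!\le e^{b|t|+b^2/2}$. Expanding both mixtures by (6) therefore gives
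$$|p_{G,s'}-p'|\le\eta\,p^0\prod_le^{b|\tilde z_l|+b^2/2}.$$
Since the trajectories are bounded by $B$, we also have $p'\ge p^0\prod_le^{-b|\tilde z_l|-b^2/2}$.

Differentiation of the normal density in its scale gives $|\log(p_{G,s}/p_{G,s'})|\le C\eta(1+\|z\|^2)$. Together, these bounds imply
$$|p_{G,s}/p'-1|\le\eta\Psi(z),\qquad\Psi(z)=C\exp(C\|z\|+C\eta\|z\|^2).$$

Under $p'$, whatever the design mechanism, $\|z\|$ is at most a constant plus the norm of a vector of $m+1$ normal errors. Hence $\int\Psi^2p'\,d\mu\le C$ for all sufficiently small $\eta$. The bracket $[p'(1-\eta\Psi)_+,\,p'(1+\eta\Psi)]$ contains the whole class. Its squared Hellinger size is at most $2\eta^2\int\Psi^2p'\,d\mu\le C\eta^2$. Thus $H(u)\le Cu^{-1/r}$ on bounded ranges of $u$.

Since $r>1/2$, the condition of (K2) holds for $C\delta_n^{1/2}\le t\le\sqrt2$. Integrating the tail bound gives $Eh^2(p_{\hat G,\hat s},p_{G,s})\le C\delta_n$.

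For two joint densities $p,q$ of $(W,V)$, the triangle inequality shows that
$$E_p\,h^2\{p(\cdot\mid W),q(\cdot\mid W)\}\le4h^2(p,q).$$
Here the conditional second moments of $V$ are at most $B^2+\bar\sigma^2$. Inequality (7) completes the proof. $\square$

PROOF OF THEOREM 4. Let $\hat F_0,\hat F_1$ be the estimates of the sums in (5). Considering separately whether $|\hat F_0-F_0|\ge F_0/2$, and using $|f|\le B$, we find
$$|\hat f_S-f|\le4\{|\hat F_1-F_1|+B|\hat F_0-F_0|\}/F_0.$$
Given $D$, the density of $U$ with respect to $\gamma$ is $F_0$. By (12), with $\Delta=mB^2$,

$$R(\hat f_S)\le C\sum_\alpha\frac{3^{|\alpha|}}{\alpha!}\,E\{(\hat a_\alpha-a_\alpha)^2+(\hat b_\alpha-b_\alpha)^2\}(D^*).\tag{18}$$

The product rule gives $\|X^k\|_r\le C^k$, so $a_\alpha$ and $b_\alpha$ belong to $C^{|\alpha|+1}\mathcal F_{m+1}$. Retaining the levels $|\mathbf j|\le J$ in (8) approximates them from $\mathcal V$ with uniform error at most $C^{|\alpha|+1}(J+1)^m2^{-rJ}$. Also $\dim\mathcal V\le C(J+1)^m2^J$.

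The identity $\mathrm{He}_k(\theta+z)=\sum_j\binom kj\theta^{k-j}\mathrm{He}_j(z)$ gives $E[\mathrm{He}_\alpha(U)^2\mid X,Y,D]\le\alpha!(1+B)^{2|\alpha|}$. The conditional variances in both regressions are therefore at most $C^{|\alpha|+1}\alpha!$. By (K3), each expectation in (18) with $|\alpha|\le k_n$ is at most
$$C^{|\alpha|+1}\alpha!\,(\log n)^{2m+1}\delta_n.$$
These terms contribute at most $C^{k_n}(\log n)^{2m+1}\delta_n$. The other terms contribute at most
$$C\sum_{k>k_n}(3mB^2)^k/k!\le n^{-1+o(1)}\le C\delta_n.$$
The result follows from the definition of $k_n$. $\square$

PROOF OF THEOREM 5. The first inequality in (15), with the last assertion of Lemma A.4, gives $\mathcal K(\hat p)\le C\delta_n$.

Let $b=C_1\sqrt{\log n}$, and let $f_b(W)$ be the true conditional mean of $V$ truncated at $\pm b$. Pinsker's inequality gives $E(\hat f-f_b)^2\le2b^2\mathcal K(\hat p)$. By (B2) and (A2), $V$ is sub-Gaussian. Hence $E(f_b-f)^2\le E[V^21\{|V|>b\}]\le C/n$ for sufficiently large $C_1$. Combining the two bounds proves the theorem. $\square$
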